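\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Common periodic points of commuting analytic maps on compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finitely many commuting real analytic self-maps of a compact subanalytic
set have a common periodic point whenever their product has nonzero
Lefschetz number. The maps need not be invertible, and their fixed points
need not be isolated. In particular, finitely many commuting polynomial or
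analytic self-maps of a closed ball of any dimension have a common periodic
point. Examples show that there may be no common fixed point, and that the
hypothesis cannot be moved from the product to its factors.
\end{abstract}

\section*{Introduction}

Throughout, $X\subset\RR^N$ is a compact subanalytic set. A map
$f\colon X\to X$ is \emph{analytic} if it is the restriction of a real
analytic map defined near $X$. By the Morrey--Grauert embedding theorem,
this setting includes analytic self-maps of compact analytic manifolds,
with or without boundary. Homology has rational coefficients, $\chi(X)$ is
the Euler characteristic, and
\[
 \Lambda(f)=\sum_q(-1)^q\tr\bigl(f_*\mid H_q(X)\bigr)
\]
is the Lefschetz number.

A \emph{common periodic point} of $f_1,\dots,f_k$ is a point fixed by a
positive iterate of each $f_i$. When the maps commute, such a point
exists exactly when some nonempty finite set is invariant under all of
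them.

Our subject is the extension of the theorems of Brouwer and Lefschetz from
one map to several commuting maps.

Commuting continuous affine maps of a compact convex set have a common
fixed point, by the Markov--Kakutani theorem. In the 1950s Dyer, Shields
and Dubins asked whether the same holds for commuting continuous maps of
an interval. Boyce \cite{Boy} and Huneke \cite{Hun} gave counterexamples,
while Schwartz \cite{Sch} showed that two commuting $C^1$ interval maps
share a periodic point. Common fixed points exist for commuting
holomorphic maps, continuous up to the boundary, of the disc (Shields
\cite{Shi}) and of bounded convex domains (Abate and Vigu\'e \cite{AV}).

For real maps in dimension above one, the closest earlier results concern
invertible maps in low dimensions. Lima \cite{Lim} found common fixed
points of commuting flows on surfaces with $\chi\ne0$, and Bonatti
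\cite{Bon} treated pairs of analytic flows in dimensions three and four.
Franks, Handel and Parwani \cite{FHP1,FHP2} found finite orbits for
commuting surface diffeomorphisms. In the algebraic category, Bell and
Tucker \cite{BT} obtain common periodic points under hypotheses that
supply isolated periodic points. Our theorem requires neither
invertibility, nor isolated points, nor a bound on the dimension.

\begin{theorem}\label{th:main}
Let $f_1,\dots,f_k$ be commuting analytic self-maps of a compact
subanalytic set $X$. If $\Lambda(f_1\circ\dots\circ f_k)\ne0$, then some
fixed point of $f_1\circ\dots\circ f_k$ is periodic under every $f_i$.
\end{theorem}

The hypothesis can often be read off from the topology of $X$:

\begin{corollary}\label{th:cor}
Finitely many commuting analytic self-maps of $X$ have a common periodic
point in each of the following cases:
\begin{description}
\item[(a)] $X$ is rationally acyclic, for instance a closed ball or a
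convex polytope;
\item[(b)] $X$ is a closed connected oriented manifold, $\chi(X)\ne0$,
and the maps have nonzero degree;
\item[(c)] $X$ is a compact connected complex manifold, $\chi(X)\ne0$,
and the maps are holomorphic and surjective.
\end{description}
\end{corollary}

\begin{proof}
Let $h$ be the product of the maps $f_i$. In case (a), $\Lambda(h)=1$.
In case (b), Poincar\'e duality makes $h_*$ invertible. So $\Lambda(h^p)$
is a linear combination of $p$th powers of nonzero numbers. It equals
$\chi(X)\ne0$ for $p=0$, hence is nonzero for some $p\ge1$. Apply
Theorem~\ref{th:main} to the maps $f_i^p$. Case (c) is contained in (b).
\end{proof}

One cannot expect a common fixed point: the involutions $z\mapsto-z$ and
$z\mapsto1/z$ of the Riemann sphere have none. Nor can one on a ball.
Oliver \cite{Oli} showed that $(\ZZ/30)^2$ acts smoothly on a closed ball
without fixed points (see also \cite{MTT}). This action can be made
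analytic by applying Illman's theorem \cite{Ill} to the double of the
ball, with its reflection adjoined to the group.

It is the Lefschetz number of the product that matters:

\begin{example}
On the torus $\RR^2/\ZZ^2$ put
\[
 f(x,y)=(x,\;y+\pi\cos2\pi x),\qquad g(x,y)=(x,\;y+\pi\sin2\pi x).
\]
These maps commute, and have no common periodic point because $\pi^2$ is
irrational. The map $f$ fixes $p=(\frac14,0)$ and $g$ fixes $q=(0,0)$.
Add two isolated points $a,b$ and set $f(a)=a$, $f(b)=q$, $g(a)=p$,
$g(b)=b$. The extended maps commute and still have no common periodic
point, although $\Lambda(f^n)=\Lambda(g^n)=1$ for all $n\ge1$.
\end{example}

Each $f_i$ is a bijection of the fixed set of the product $h$ (see John
\cite[Proposition 2.1]{Joh}), so the theorem is easy when $\Fix h$ is
finite. In general there are two difficulties. The Euler characteristic
of $\Fix h$ can vanish although $\Lambda(h)$ does not, and the $f_i$ can
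collapse neighborhoods of $\Fix h$. The local Lefschetz formulas of
Goresky and MacPherson \cite{GM} and of Ike, Matsui and Takeuchi
\cite{IMT} handle fixed sets of positive dimension under hyperbolicity or
nondegeneracy assumptions. We use instead an analogue for maps of Morse's
alternating formula \cite{Mor} for the index of a vector field on a
manifold with boundary. It involves only points that $h$ pushes outward,
and near those points no factor of $h$ can collapse the relevant
distances. The proof uses both analyticity and the finiteness of the
family; we make no claim about smooth maps or infinite families.

\section*{Proof of Theorem \ref{th:main}}

\emph{Definable} means globally subanalytic. We use the standard
properties of definable sets \cite{vdD,DM}: cell decomposition, definable
choice, uniform finiteness, triangulation and Hardt's triviality theorem.
A function analytic near a compact set is definable on a smaller
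neighborhood of it.

Compact definable sets are polyhedra, so Dold's fixed point index
\cite{Dol} is available on them. It is additive, and the total index of a
self-map is its Lefschetz number. If a map takes its values in a
subpolyhedron, then its index equals the index of its restriction to that
subpolyhedron.

A \emph{cusp} in $\RR^m$ is a set of the form
\[
 \{\e:\ 0<\e_m<\phi_m,\quad 0<\e_i<\phi_i(\e_{i+1},\dots,\e_m)
 \text{ for } i<m\},
\]
where $\phi_m$ is a positive constant and the other $\phi_i$ are
positive, continuous and definable. For $m=0$ the only cusp is a point.
Cusps are contractible, and the intersection of two cusps is a cusp. By
cell decomposition, every definable subset of $\RR^m$ contains a cusp or
is disjoint from one.

We say that a property holds \emph{for small $\e$} if it holds on some
cusp. For a definable property this means that it holds whenever
$\e_m,\e_{m-1},\dots,\e_1$ are chosen in that order, each sufficiently
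small in terms of the preceding choices. Hence, given a cusp $C$ and
$L>1$, the box
\[
 Q(\e,L)=\prod_i\,[\e_i/L,\;L\e_i]
\]
lies in $C$ for small $\e$.

The first lemma is proved by the length argument behind Kurdyka's
gradient inequality \cite{Kur}.

\begin{lemma}\label{th:short}
Let $S$ be a definable $C^1$ manifold, $w$ a bounded definable $C^1$ map
from $S$ to a euclidean space, and $s_1,\dots,s_n$ positive definable
$C^1$ functions on $S$. Let $i\le n\le m$, and let $\theta$ be a positive
definable function of $\e_{i+1},\dots,\e_m$. For small $\e\in\RR^m$, at
every $x\in S$ with $s_l(x)=\e_l$ for all $l\le n$ there is $v\in T_xS$
such that
\[
 Ds_l(v)=\delta_{il}\,s_i(x)\quad(l\le n),\qquad |Dw(v)|<\theta .
\]
\end{lemma}

\begin{proof}
Otherwise there are a cusp $C$ and a definable map $\sigma\colon C\to S$
such that $s_l(\sigma(\e))=\e_l$ and no such $v$ exists at $\sigma(\e)$.
Shrinking $C$, we may take $\sigma$ to be $C^1$. The vector
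$\e_i\,\partial\sigma/\partial\e_i$ satisfies the linear conditions, so
\[
 |\partial(w\circ\sigma)/\partial\e_i|\ge\theta/\e_i .
\]
Fix $(\e_{i+1},\dots,\e_m)$ in the projection of $C$; this fixes $\theta$
and $\phi_i$. Given a compact interval $I\subset(0,\phi_i)$, choose
$\e_{i-1},\dots,\e_1$ so small that the segment $\e_i\in I$ lies in $C$.
Along it $w\circ\sigma$ has length at least $\theta\int_I dt/t$, which
can be made arbitrarily large. But each coordinate of $w\circ\sigma$ is
bounded, and has a uniformly bounded number of intervals of monotonicity
on such segments. So these lengths are bounded, a contradiction.
\end{proof}

Let $\Gamma$ be the free commutative monoid on $f_1,\dots,f_k$. An
element of $\Gamma$ is \emph{full} if every generator occurs in it.

A \emph{tower of height $j\ge0$} is a bounded definable subset $Y$ of a
euclidean space, with the following data.
\begin{description}
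\item[(T1)] There are $j$ distinguished coordinates $s=(s_1,\dots,s_j)$,
positive on $Y$, and $Y$ is relatively closed in $\{s_1\cdots s_j\ne0\}$.
The compact set $K=\overline Y\cap\{s=0\}$ is the \emph{core}.
\item[(T2)] Each generator $g$ of $\Gamma$ is represented by an analytic
map defined near $K$. On the part of $Y$ near $K$ these maps take values
in $Y$, commute, and satisfy $s_l\circ g=u_{gl}\,s_l$, where $u_{gl}$ is
analytic and positive near $K$.
\end{description}
Then $\Gamma$ acts on $K$, and each $g\in\Gamma$ is defined at all points
of $Y$ where $s$ is close enough to $0$. The set $X$ is a tower of height
$0$ and is its own core.

By Hardt's theorem, $s\colon Y\to\RR^j$ is trivial over some cusp $C_0$.
Put $H_*=H_*(s^{-1}(C_0))$. This is finite dimensional, and inclusion
identifies it with $H_*(s^{-1}(A))$ for every contractible
$A\subset C_0$. Each $g\in\Gamma$ changes the $s_l$ by bounded factors,
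so for each cusp $C$ there is a cusp $C'$ with
$g(s^{-1}(C'))\subset s^{-1}(C)$. Thus $\Gamma$ acts linearly on $H_*$.
Let $\Lambda_Y(g)$ be the alternating sum of the traces of $g$. We have
$\Lambda_X=\Lambda$, and $\Lambda_Y=0$ if the core is empty.

Suppose that near $K$ the element $g$ changes the $s_l$ by factors
between $1/L$ and $L$. For small $\e$, and any retraction $\pi$ of
$s^{-1}(Q(\e,L))$ onto $s^{-1}(\e)$, we have
\begin{equation}\label{eq:trace}
 \Lambda_Y(g)=\Lambda\bigl(\pi\circ g\mid s^{-1}(\e)\bigr),
\end{equation}
because on homology $\pi$ inverts the inclusion.

Theorem \ref{th:main} will follow from a localization formula for towers.

\begin{proposition}\label{th:loc}
Let $Y$ be a tower of height $j$ with core $K$, and let $h\in\Gamma$ be
full. There are towers $Y_j,\dots,Y_{m-1}$, whose cores map
$\Gamma$-equivariantly into $K\cap\Fix h$, such that
\[
 \Lambda_Y(h)=\sum_{n=j}^{m-1}(-1)^{n-j}\,\Lambda_{Y_n}(h).
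\]
\end{proposition}

To deduce the theorem, suppose that $h$ is full and $\Lambda_Y(h)\ne0$,
and let $f$ be a generator. Triangularizing the action of $\Gamma$ on
$H_*\otimes\CC$ gives
\[
 \Lambda_Y(hf^p)=\sum_\alpha\pm\,\alpha(h)\,\alpha(f)^p\qquad(p\ge0),
\]
a finite sum over multiplicative maps $\alpha\colon\Gamma\to\CC$. As $f$
divides $h$, only terms with $\alpha(f)\ne0$ contribute. Hence
$\Lambda_Y(hf^p)\ne0$ for some $p\ge1$.

Start with $X$ and $h_0=f_1\cdots f_k$, and apply Proposition
\ref{th:loc} and this remark alternately. We obtain full elements
$h_i=h_{i-1}f_i^{p_i}$ with $p_i\ge1$, and towers $Z_0,\dots,Z_k$ with
$\Lambda_{Z_i}(h_i)\ne0$. The core of $Z_i$ maps equivariantly into the
fixed set of $h_i$ in the core of $Z_{i-1}$, where $Z_{-1}=X$. The core
of $Z_k$ is nonempty, and any point $x$ of its image in $X$ is fixed by
$h_0,\dots,h_k$. Then $f_i^{p_i}(x)=f_i^{p_i}(h_{i-1}x)=h_i(x)=x$, as
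required.

\medskip
It remains to prove Proposition \ref{th:loc}. Fix $Y$ and $h$. We
construct open definable subsets
\[
 Y\supset U_j\supset V_j\supset U_{j+1}\supset V_{j+1}\supset\cdots,
\]
and on $U_n$ a bounded vector valued map $w_n$ and a continuous function
$b_n$, both definable. To begin, let $U_j$ be the part of $Y$ where all
$s_l$ are less than a small constant, let $w_j(y)=y$, and let $b_j=1$.

Given $U_n$, $w_n$ and $b_n$, put
$V_n=\{y\in U_n: b_n(y)>0,\ h(y)\in U_n\}$, and on $V_n$ define
\[
 d_n=\frac{w_n\circ h-w_n}{b_n},\qquad s_{n+1}=|d_n| .
\]
Let $U_{n+1}$ be the part of $V_n$ where $s_1,\dots,s_{n+1}$ are all
positive and less than a small constant. Lemma \ref{th:action} below
allows this constant to be chosen so that $h(U_{n+1})\subset V_n$. On
$U_{n+1}$ define
\[
 w_{n+1}=\Bigl(w_n,\ s_{n+1},\ \frac{d_n}{s_{n+1}}\Bigr),\qquad
 b_{n+1}=\frac{s_{n+1}\circ h}{s_{n+1}}-1 .
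\]
In particular $s_{j+1}(y)=|h(y)-y|$. The coordinates of $w_n$ include
$s_1,\dots,s_n$ and those of all earlier $w_i$. Locally on $U_n$, the map
$w_n$ is the restriction of an analytic map.

Let $K_n$ be the compact set of limits of $(w_n,d_n)$ along sequences in
$V_n$ on which $s_1,\dots,s_{n+1}$ tend to $0$. The coordinates $w_j$ map
$K_n$ into $K\cap\Fix h$. The next lemma says that all of $\Gamma$, and
not just $h$, acts analytically in the new coordinates.

\begin{lemma}\label{th:action}
For each $g\in\Gamma$ there are a map $F_g$, a matrix valued function
$B_g$ and positive functions $u_{gl}$ $(l\le n)$, all analytic near
$K_n$, with the following property. If $y\in V_n$ and
$s_1(y),\dots,s_{n+1}(y)$ are close enough to $0$, then $gy\in V_n$ and
\[
 w_n(gy)=F_g,\qquad d_n(gy)=B_g\,d_n(y),\qquad s_l(gy)=u_{gl}\,s_l(y),
\]
where $F_g$, $B_g$ and $u_{gl}$ are evaluated at $(w_n(y),d_n(y))$.
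\end{lemma}

\begin{proof}
We use induction on $n$. The property is preserved under composition, so
it is enough to treat generators. Write $K_n=P\times\{0\}$. We first
prove the following, for $g$ a generator or $g=h$:
\begin{quote}
$(*)$\quad If $y\in U_n$ and $w_n(y)$ is close to $P$, then $gy\in U_n$.
Moreover $w_n(gy)=G_g(w_n(y))$ and $s_l(gy)=u_{gl}(w_n(y))\,s_l(y)$ for
$l\le n$, with $G_g$ and $u_{gl}>0$ analytic near $P$.
\end{quote}
For $n=j$ this follows from (T2). For $n>j$ write $w_n=(w_{n-1},t,e)$, so
that $t=s_n$ and $d_{n-1}=te$. Let $F'_g$ and $B'_g$ be given by the
lemma for $n-1$. Then
\[
 t(gy)=u_g\,t(y),\qquad\text{where } u_g=|B'_g(w_{n-1},te)\,e| .
\]
Since $h$ is full, $h=g'g$ for some $g'\in\Gamma$. The lemma for $n-1$,
applied to $g'$, gives $t(hy)\le A\,t(gy)$ with $A$ constant. On $V_n$ we
have $t(hy)>t(y)$. Therefore $u_g\ge1/A$ on $P$, and so $u_g$ is positive
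and analytic near $P$. Now $(*)$ holds with $u_{gn}=u_g$ and
\[
 G_g=\bigl(F'_g,\ u_g\,t,\ B'_ge/u_g\bigr);
\]
the functions $u_{gl}$ with $l<n$ are inherited from the previous stage.

Next let $y\in V_n$ have $s_1,\dots,s_{n+1}$ close to $0$, and abbreviate
$w=w_n(y)$, $d=d_n(y)$, $b=b_n(y)$. Here $b$ is an analytic function of
$w$, namely $1$ if $n=j$ and $u_h(w)-1$ otherwise. Both $w$ and
$w_n(hy)=w+bd$ are close to $P$, so $(*)$ applies at $y$ and at $hy$. In
particular $gy$ and $hgy=ghy$ lie in $U_n$. If $n>j$, commutativity gives
\[
 1+b_n(gy)=\frac{t(ghy)}{t(gy)}=(1+b)\,\frac{u_g(w+bd)}{u_g(w)} .
\]
Hence $b_n(gy)=b\,q$, where
\[
 q(w,d)=1+\frac{1+b}{u_g(w)}\int_0^1Du_g(w+\tau bd)(d)\,d\tau
\]
is analytic near $K_n$ and equals $1$ on $K_n$. If $n=j$, the identity
$b_n(gy)=b\,q$ holds with $q=1$. In both cases $gy\in V_n$, and
\[
 d_n(gy)=\frac{G_g(w+bd)-G_g(w)}{b\,q}
 =\frac1q\Bigl(\int_0^1DG_g(w+\tau bd)\,d\tau\Bigr)(d) .
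\]
This has the required form, and we take $F_g=G_g$.
\end{proof}

\begin{lemma}\label{th:compact}
Let $Q\subset(0,\infty)^n$ be a compact box close to $0$, and let
$\delta>0$ be close to $0$. Then the sets
\[
 T=\{y\in U_n:(s_1,\dots,s_n)(y)\in Q\},\qquad
 R=\{y\in T\cap V_n: s_{n+1}(y)\le\delta\}
\]
are compact.
\end{lemma}

\begin{proof}
For $n=j$, the set $T$ is compact by (T1) and lies in $V_j$, so $R$ is
closed in $T$. For $n>j$, the set $T$ is closed in a set $R$ of the
previous stage. Thus $T\cap\{b_n\ge0\}$ is compact, and $h$ maps it into
$U_n$ by Lemma \ref{th:action}. On it we have
$|w_n\circ h-w_n|\ge s_{j+1}>0$. Hence $R$ is the closed subset of it
defined by $|w_n\circ h-w_n|\le\delta\,b_n$.
\end{proof}

For a sufficiently small constant $c>0$, set
\[
 Y_n=\bigl\{(w_n(y),d_n(y),t):\ y\in V_n,\ \ s_l(y)\le c\ (l\le n),\ \
 s_{n+1}(y)\le t\le c,\ \ t>0\bigr\},
\]
with distinguished coordinates $s_1,\dots,s_n,t$. Let each generator $g$
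act by $(w,d,t)\mapsto(F_g,\,B_gd,\,At)$, where the constant $A$ exceeds
the norms of the matrices $B_g$ of the generators near $K_n$. By Lemmas
\ref{th:action} and \ref{th:compact}, $Y_n$ is a tower of height $n+1$.
Its core is $K_n\times\{0\}$, which maps equivariantly into
$K\cap\Fix h$.

We turn to the formula for $\Lambda_Y(h)$. Fix $m>\max(j,\dim Y)$. Choose
$L>1$ so that (\ref{eq:trace}) applies to $h$ on $Y$ and on
$Y_j,\dots,Y_{m-1}$, and so that $\|B_h\|<L$ near each of
$K_j,\dots,K_{m-1}$. Choose $\eta>0$ with $m\eta(1+\log L)\le\frac12$.
For $\e\in(0,1)^m$ put
\begin{align*}
 \theta_i&=\eta\,\e_{i+1}\cdots\e_m,\\
 \Sigma_n&=\{y\in U_n:\ s_l(y)=\e_l\text{ for }l\le n\},\\
 T_n&=\{y\in U_n:\ \e_l/L\le s_l(y)\le L\e_l\text{ for }l\le n\},\\
 R_n&=\{y\in T_n\cap V_n:\ s_{n+1}(y)\le L\e_{n+1}\}.
\end{align*}
For small $\e$ these sets are compact, and $T_{n+1}$ is the part of $R_n$
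where $s_{n+1}\ge\e_{n+1}/L$. Also $T_m$ is empty, because the image of
$U_m$ under $(s_1,\dots,s_m)$ has dimension less than $m$.

We need retractions of $T_n$ onto $\Sigma_n$ that move points very
little. Since $Y$ may be singular, we use the following results of
Verdier \cite[\S\S2 and 4]{Ver}. The compact set $\overline Y$ has a
finite subanalytic stratification, compatible with its open subset $Y$,
that satisfies his condition (w) and hence Whitney's condition (a). If an
analytic map is a submersion on every stratum in an open subset of $Y$,
then every smooth vector field on its target lifts to a \emph{rugose}
vector field tangent to the strata. Such fields are continuous, can be
glued by smooth partitions of unity, and generate continuous local flows.

\begin{lemma}\label{th:retract}
For small $\e$ there are continuous maps $\rho_i$, defined on
$T_{\max(i,j)}$ for $1\le i<m$, such that whenever $j\le n<m$ and
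$i\le n$:
\begin{description}
\item[(a)] $\rho_i$ retracts $T_n$ onto $T_n\cap\{s_i=\e_i\}$, and
preserves $s_l$ there for $l\le n$, $l\ne i$;
\item[(b)] $|w_n(\rho_iy)-w_n(y)|\le\theta_i\,|\log(s_i(y)/\e_i)|$ for
$y\in T_n$;
\item[(c)] $\rho_i$ maps $R_n\setminus T_{n+1}$ into itself.
\end{description}
\end{lemma}

\begin{proof}
Consider the conditions
\begin{equation}\label{eq:field}
 Ds_l(\nu)=\delta_{il}\,s_i\quad(l\le n),\qquad |Dw_n(\nu)|<\theta_i
\end{equation}
on a vector $\nu$ tangent to a stratum. They are convex in $\nu$, and
become stronger as $n$ increases. Apply Lemma \ref{th:short} to the part
of each stratum in $U_n$, with $\theta=\theta_i/L^m$, and take $\e$ so
small that its conclusion holds throughout $Q(\e,L)$. Then
(\ref{eq:field}) has a solution $v$ at every $x\in T_n$, for every
$i\le n$.

In particular $s_1,\dots,s_n$ can be completed to an analytic map $p$
that restricts to a chart, near $x$, of the stratum through $x$. By
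Whitney's condition (a), $p$ is a submersion on all strata near $x$. On
the target of $p$ take a smooth field that satisfies the linear
conditions in (\ref{eq:field}) and equals $Dp(v)$ at $p(x)$. A rugose
lift of this field equals $v$ at $x$, so it satisfies (\ref{eq:field})
near $x$.

Fix $i$. For $x\in T_{\max(i,j)}$ let $n(x)$ be the largest $n$ with
$x\in T_n$. Choose a local field as above for $n=n(x)$, on a neighborhood
of $x$ that misses the compact set $T_{n(x)+1}$. Glue finitely many of
these by a partition of unity. The resulting field $\nu_i$ satisfies
(\ref{eq:field}) near $T_n$ for all $n\ge\max(i,j)$ simultaneously.

Let $\rho_i$ move $y$ along $\nu_i$ for the time $\log(\e_i/s_i(y))$. If
$y\in T_n$, then by (\ref{eq:field}) the trajectory stays in the compact
set $T_n$, so it exists for this time. This gives (a) and (b). For the
same reason, a trajectory of $\nu_i$ in $T_n$ that meets $T_{n+1}$ lies
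entirely in $T_{n+1}$. Since $R_n\setminus T_{n+1}$ is open and closed in
$T_n\setminus T_{n+1}$, (c) follows.
\end{proof}

Fix $\e$ small enough for all the preceding statements. The composite
$\pi_n=\rho_n\circ\dots\circ\rho_1$ retracts $T_n$ onto $\Sigma_n$; it is
the identity if $n=0$. By the choice of $L$, the map $h$ sends
$\Sigma_n\cap\{b_n\ge0\}$ into $T_n$. So on that set we can define
\[
 \varphi_n=\pi_n\circ h,
\]
with values in $\Sigma_n$.

\begin{lemma}\label{th:fixed}
For $j\le n<m$, every fixed point $y$ of $\varphi_n$ lies in $V_n$ and
satisfies $s_{n+1}(y)<\e_{n+1}$.
\end{lemma}

\begin{proof}
Put $D=|w_n(hy)-w_n(y)|$. Since $y=\pi_n(hy)$, Lemma
\ref{th:retract} gives
\[
 D\le\sum_{i\le n}\theta_i\,\Bigl|\log\frac{s_i(hy)}{s_i(y)}\Bigr| .
\]
Each term with $i\le j$ is at most $\eta\,\e_{j+1}\log L$. If $n=j$, then
$y\in V_j$ and $s_{j+1}(y)=D<\e_{j+1}$, as claimed.

Suppose $n>j$. Then $0<\e_{j+1}=|hy-y|\le D$, so each term with $i\le j$
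is at most $\eta D\log L$. For $i>j$ we have $b_i(y)\ge0$, and the $i$th
term is
\[
 \theta_i\log(1+b_i(y))\le\eta\,\e_{i+1}\,b_i(y).
\]
If $j<i<n$, then $\e_{i+1}b_i(y)=|w_i(hy)-w_i(y)|\le D$. Adding up,
\[
 D\le\tfrac12D+\eta\,\e_{n+1}\,b_n(y).
\]
Hence $b_n(y)>0$, so $y\in V_n$, and
$s_{n+1}(y)=D/b_n(y)\le2\eta\,\e_{n+1}<\e_{n+1}$.
\end{proof}

Let $N_n$ be the compact set of points of $\Sigma_n\cap V_n$ with
$s_{n+1}\le\e_{n+1}$. The part of $N_n$ where equality holds is
$\Sigma_{n+1}$, and the rest is open in $\Sigma_n$. By Lemma
\ref{th:fixed}, $\Fix\varphi_n$ is a compact subset of
$N_n\setminus\Sigma_{n+1}$. Let $I_n$ be its index in $\Sigma_n$, and put
$I_m=0$, in accordance with $\Sigma_m=\varnothing$. The map $\varphi_j$
is defined on all of $\Sigma_j$, so (\ref{eq:trace}) gives
\begin{equation}\label{eq:start}
 \Lambda_Y(h)=I_j .
\end{equation}

Define $r$ on $R_n$ to be $\pi_n$ where $s_{n+1}\le\e_{n+1}$, and
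$\pi_{n+1}$ where $s_{n+1}\ge\e_{n+1}$. By Lemma \ref{th:retract}, $r$ is
a continuous retraction onto $N_n$, and $r(y)\in\Sigma_{n+1}$ exactly
when $s_{n+1}(y)\ge\e_{n+1}$. Also $h(N_n)\subset R_n$, so
$\psi=r\circ h$ is a self-map of $N_n$.

Regard the points of $Y_n$ as pairs $(y,t)$. The fiber of $Y_n$ over
$(\e_1,\dots,\e_{n+1})$ is then $N_n\times\{\e_{n+1}\}$, and
$(y,t)\mapsto(r(y),\e_{n+1})$ is a retraction of the kind used in
(\ref{eq:trace}). Therefore $\Lambda_{Y_n}(h)=\Lambda(\psi)$.

The fixed points of $\psi$ fall into two classes. Those off
$\Sigma_{n+1}$ are exactly the fixed points of $\varphi_n$. Near them
$\psi=\varphi_n$, so they contribute $I_n$ to $\Lambda(\psi)$.

A point $y\in\Sigma_{n+1}$ is fixed by $\psi$ exactly when
$b_{n+1}(y)\ge0$ and $\varphi_{n+1}(y)=y$. Lemma \ref{th:fixed} then
gives $b_{n+1}(y)>0$, that is, $s_{n+1}(hy)>\e_{n+1}$. So $\psi$ maps a
neighborhood of these points in $N_n$ into $\Sigma_{n+1}$, and on
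$\Sigma_{n+1}$ it agrees with $\varphi_{n+1}$ near them. They therefore
contribute $I_{n+1}$, and we obtain
\[
 \Lambda_{Y_n}(h)=I_n+I_{n+1}\qquad(j\le n<m).
\]
The alternating sum of these equations, together with (\ref{eq:start}),
is the formula of Proposition \ref{th:loc}. This completes the proof of
Theorem \ref{th:main}.\qed

\end{document}
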